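\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The Heat Equation from a Reversible Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice Fermi gas in three dimensions is constructed whose Hamiltonian is time independent, non-random, number conserving and invariant under time reversal, with boundedly many states per site. Starting from local equilibrium with a temperature inhomogeneity of any amplitude, the energy and particle densities are proved to converge in mean square, under diffusive scaling, to solutions of the heat equation, in both directions of time. The hopping amplitudes are bounded by $Cr^{-4}\log^2 r$ at distance $r$. With nearest-neighbour hopping, each energy component obeys its own heat equation, and Fourier's law holds, also in the steady state between two reservoirs. A translation-invariant interacting model of finite range shows the same diffusion transversally to an axis.
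\end{abstract}

\maketitle

\section{INTRODUCTION}

It is an old question how the heat equation, which singles out a direction of time, can follow from a microscopic equation which does not \cite{blr}. Ezawa, Nakamura and Watanabe \cite{enw} put it in a sharp form: take a reversible quantum Hamiltonian, start from the local equilibrium density matrix with a slowly varying temperature, and add nothing else. For a quadratic Bose Hamiltonian, a saddle-point evaluation to first order in the inhomogeneity gave them a term $e^{-k^2t}$ in the density, and its mirror image for $t<0$. This term carries a factor $t^{-3/2}e^{-2c^2t}$ with a fixed $c$, so nothing is left of it on the time scale $t\sim k^{-2}$ of diffusion. The particle number is not conserved, and no diffusion equation results.

Rigorous results are available in several other settings. In classical mechanics, independent particles diffuse in the periodic Lorentz gas \cite{bs}, and heat conduction has been derived in limits of low density \cite{dhm} or of rare collisions \cite{pdz}. Canestrari, Liverani and Olla \cite{clo} obtained the heat equation for the mean energy of a harmonic chain, driven by an external chaotic field which is made faster as the chain grows. In quantum mechanics, Tasaki \cite{tas} proved an irreversible, but ballistic, expansion of free fermions. Diffusion of a particle in a random potential is known in a weak-coupling limit \cite{esy}. Gao \cite{gao} has recently proposed a proof at fixed weak disorder, for energies in an interval, the limit being a mixture of heat kernels.

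Here we derive the heat equation itself, in the setting of Ref.~\cite{enw}. The Hamiltonian is fixed once and for all. There is no noise, no disorder, no external driving and no kinetic limit. All energies take part, the inhomogeneity need not be small, and the conclusion is a law of large numbers. We know of no earlier derivation of the heat equation with these properties for a quantum lattice system with finite-dimensional sites.

The model is made for the purpose. Its particles move freely along wires which have the shape of Brownian paths. This mechanism is familiar from transport along wandering magnetic field lines \cite{rr}. The main work is to fit such wires into the lattice, without randomness and with a bounded number through each site. We do it by a spatial form of cutting and stacking; tower constructions of this kind are known to give central limit theorems in systems of zero entropy \cite{bd}.

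The wires are constructed in Sec.~II, and the state with nonuniform temperature is analysed in Sec.~III. In Sec.~IV we prove the main result, Eqs.~(\ref{eq:main})--(\ref{eq:heat}), then Fourier's law in the steady state, Eq.~(\ref{eq:steady}), and finally treat the translation-invariant model. The scope of these results is discussed in Sec.~V. We put $\hbar=k_{\rm B}=1$, and $C,c$ denote positive constants which may change from line to line.

\section{WIRES OF BROWNIAN SHAPE}

By a system of wires we mean a countable set of orbitals $i$, placed at sites $\bv x_i\in\Z^3$ with a bounded number per site, and divided into doubly infinite sequences $\dots,i-1,i,i+1,\dots$ with $|\bv x_{i+1}-\bv x_i|=1$. We shall construct one with two properties. First,
\begin{equation}\label{eq:W1}
|\bv x_{i+n}-\bv x_i|\le C R(|n|),\qquad R(n):=\sqrt{n\log(2+n)} .
\end{equation}
Second, there is a constant $\lambda>0$, the density of orbitals, such that
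\begin{equation}\label{eq:W2}
\Phi_\ep(n):=\ep^3\sum_i\varphi(\ep\bv x_i)\,\psi(\ep\bv x_{i+n})
\longrightarrow \lambda\int \varphi\; e^{|s|\Delta/2\lambda}\psi\; d^3y
\end{equation}
whenever $\ep\to0$ and $\ep^2n\to s$. Here and below, $\varphi$ is real and continuous with compact support, and $\psi$ is bounded and uniformly continuous.

\subsection{A walk generated by a few signs}

Form a sequence of ``colours'' $c_0,c_1,\dots$ by writing down, for $m=1,2,\dots$ in turn, the letter $m$ followed by $8^m$ repetitions of the word $(m+1,\dots,2m)$. Let $\Gamma_l$ be the set of colours among $c_0,\dots,c_{l-1}$, and let $o_l$ be the number of colours occurring there an odd number of times. Then:
\begin{enumerate}
\item[(a)] from stage $m$ onwards, any $m$ consecutive colours are distinct;
\item[(b)] $o_l\to\infty$, since colour $m$ occurs an even number of times before stage $m$, once in it, and never later;
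\item[(c)] $2^{|\Gamma_l|}=o(l)$, since in stage $m$ one has $|\Gamma_l|\le2m$ and $l\ge8^{m-1}$.
\end{enumerate}

Take orthonormal vectors $e_A$ labelled by the finite sets $A$ of colours, and define
\[
J_ce_A=e_{A\cup\{c\}}\quad(c\notin A),\qquad J_ce_A=-e_{A\setminus\{c\}}\quad(c\in A).
\]
The space is a tensor product of planes, one for each colour, and $J_c$ turns the plane $c$ by a right angle. The $J_c$ are commuting signed permutations. For an integer $a\ge0$ with binary digits $a_j$, put
\[
O_{l,a}=\prod_j (J_{c_{l+j}})^{a_j},\qquad w(r)=\sum_{0\le a<r}O_{0,a}\,e_\emptyset ,
\]
and interpolate $w$ linearly. (With a single colour, $w$ would be L\'evy's C curve.) By definition,
\begin{equation}\label{eq:block}
w(a2^l+r)-w(a2^l)=O_{l,a}w(r)\quad(0\le r\le2^l),\qquad
w(2^l)=\prod_{j<l}(1+J_{c_j})\,e_\emptyset .
\end{equation}
Now $1+J_c$ is $\sqrt2$ times a rotation by $\pi/4$. Hence $w(2^l)$ is a product vector of norm $2^{l/2}$, with $2^{o_l}$ nonzero entries, each of modulus $2^{(l-o_l)/2}$.

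A \emph{seed} $b$ is a choice of $\bv b_A\in\{\pm1\}^3$ for each $A$. It defines a linear map $b(e_A)=\bv b_A$ and a walk $\bv X_b(r)=b(w(r))$. For $r\le2^l$ only the sets $A\subset\Gamma_l$ matter. An interval with integer ends is a union of dyadic intervals, at most two of each length, and $2^{o_l}\le C(1+l)$ by (c). Therefore
\begin{equation}\label{eq:holder}
\|w(r)-w(r')\|\le C|r-r'|^{1/2},\qquad
|\bv X_b(r)-\bv X_b(r')|\le CR(|r-r'|)\quad\text{for every }b .
\end{equation}

Give all seeds equal weight. Then, in distribution on the space of continuous paths,
\begin{equation}\label{eq:fclt}
\bigl(2^{-l/2}\bv X_b(2^l r)\bigr)_{0\le r\le1}\longrightarrow\text{standard Brownian motion}\qquad(l\to\infty).
\end{equation}
To see this, fix $j$. The increments over the $2^j$ dyadic subintervals are the images under $b$ of the vectors $2^{-l/2}O_{l-j,a}w(2^{l-j})$, $a<2^j$. For large $l$ these vectors are orthogonal: by (a), any two of them have factors $v$ and $J_cv$ in some plane $c$. Their squared norms are $2^{-j}$, and their entries tend uniformly to zero by (b). Lindeberg's theorem shows that the increments become independent Gaussians. By (\ref{eq:holder}), Khintchine's inequality and Kolmogorov's criterion, the H\"older norm of exponent $1/3$ of the path has all its moments bounded uniformly in $l$. This gives tightness, and (\ref{eq:fclt}) follows.

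Since $O_{l,a}$ is a signed permutation, the increments on any block $[a2^l,(a+1)2^l]$ have the same distribution as those on the first block.

\subsection{Laying out the wires}

A seed of level $k$ is a seed restricted to $A\subset\Gamma_{5k}$. It determines $\bv X_b$ on $[0,32^k]$. By (c) we can fix $k_0\ge2$ such that for $k\ge k_0$ the number of these seeds, a power of two, divides $2^k$.

The \emph{ports} of level $k$ are the points of $(z,z,z)+4^k\Z^3$, where $z$ is an odd multiple of $2^{k-1}$. They form $2^k$ classes modulo $4^k\Z^3$. Distribute the seeds of level $k$ over these classes, each equally often. To every port $\bv u$ of level $k$, with seed $b$, we shall attach a \emph{strand}. This is a nearest-neighbour path of $N_k$ steps from $\bv u$ to the port
\begin{equation}\label{eq:end}
\bv u+4^k\lfloor4^{-k}\bv X_b(32^k)\rfloor ,
\end{equation}
the integer part being taken in each coordinate. Strands in the same class are translates of each other. At level $k_0$ take any such paths of a common positive even length.

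Suppose that level $k$ has been built. For a seed $b$ of level $k+1$ and $a=0,\dots,31$, let $b^a$ be the seed $b\circ O_{5k,a}$ of level $k$. By (\ref{eq:block}),
\begin{equation}\label{eq:rec}
\bv X_b(a32^k+r)=\bv X_b(a32^k)+\bv X_{b^a}(r),\qquad 0\le r\le32^k .
\end{equation}
Modulo $4^{k+1}\Z^3$ there are $64\cdot2^k$ strands of level $k$. There are equally many, $32\cdot2^{k+1}$, pairs $(\bv u,a)$ with $\bv u$ of level $k+1$. Every seed of level $k$ occurs equally often among the strands, and also equally often as the seed $b^a$ of a pair. We can therefore fix a bijection between the two sets which preserves seeds.

From the class assigned to $(\bv u,a)$, take the unique strand which starts in the cube
\[
\bv u+\bv X_b(a32^k)+[0,4^{k+1})^3 .
\]
The new strand starts at $\bv u$, runs through these 32 strands in order, and ends at the port prescribed by (\ref{eq:end}). By (\ref{eq:rec}), each of the 33 gaps to be bridged is shorter than $2\cdot4^{k+1}$ in every coordinate.

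A gap from $\bv v$ to $\bv v'$ is bridged by a \emph{connector} of level $k+1$, made of two legs. The first goes from $\bv v$ to $(v_1',v_2',v_3)$ in the plane $y_3=v_3$. The second goes on to $\bv v'$ in the plane $y_1=v_1'$. For each leg take the square with $2\cdot4^{k+1}$ sites on a side whose lower corner is the coordinatewise minimum of the two ends. Take in it the closed Hilbert (Moore) curve \cite{sag}. This curve has length $\Lambda=4\cdot16^{k+1}$, visits every site once, and moves by at most $C\sqrt n$ in $n$ steps. The ends of the leg have even coordinates, so they are an even number $\delta\in[0,\Lambda)$ of steps apart on it. The leg follows the curve $(\Lambda+\delta)/2$ steps forwards and then $(\Lambda-\delta)/2$ steps backwards.

All legs thus have length $\Lambda$, and $N_{k+1}=32N_k+66\Lambda$. It follows that $N_k/32^k$ increases to a finite limit $\lambda$, with
\begin{equation}\label{eq:N}
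N_k=\lambda\,32^k-O(16^k).
\end{equation}
Each strand lies in the interior of exactly one strand of the next level. The increasing unions are doubly infinite paths, and these are the wires. Each step of a wire is an orbital, placed at the site where the step begins.

The number of orbitals at a site $\bv y$ is bounded. This is clear for the periodic family of level $k_0$. If a first leg starting at a port $\bv v$ passes through $\bv y$, then $v_3=y_3$. This fixes the level $k$ of $\bv v$, through the power of two dividing $y_3$, and it fixes the class of $\bv v$ modulo $4^k\Z^3$. The connector has level $k$ or $k+1$, so $|\bv v-\bv y|\le C4^k$, which leaves a bounded number of ports. At most two connectors start at a port, and a leg visits a site at most twice. Second legs are counted in the same way from their final ports.

We note also that
\begin{equation}\label{eq:planes}
\text{orbitals outside the strands of level }k\text{ lie in planes }y_1\in2^{k-1}\Z\text{ or }y_3\in2^{k-1}\Z .
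\end{equation}

\subsection{Large-scale behaviour of the wires}

A stretch of $n$ steps lies in some strand. Decompose repeatedly the strands, at most two, which it covers only in part. The stretch then consists of at most 66 complete strands and 66 complete connectors of each level, and at most two parts of connectors or of strands of level $k_0$. A piece of $n'$ steps moves by at most $CR(n')$, by (\ref{eq:holder}), (\ref{eq:end}) and the property of the Moore curve. The lengths of the complete pieces are at most $n$ and grow geometrically with the level. Summing over the pieces gives (\ref{eq:W1}).

Next, let $i$ be the first orbital of a strand of level $k$ with seed $b$. Then
\begin{equation}\label{eq:shadow}
|\bv x_{i+m}-\bv x_i-\bv X_b(m/\lambda)|\le C4^k\sqrt k,\qquad0\le m\le N_k .
\end{equation}
Indeed, in a strand of level $k+1$, the substrand $a$ starts after $\lambda a32^k+O(16^k)$ steps, at the relative position $\bv X_b(a32^k)+O(4^k)$. A connector lasts $O(16^k)$ steps and has diameter $O(4^k)$. By (\ref{eq:rec}) and (\ref{eq:holder}), the maximal error grows by at most $CR(16^k)\le C4^k\sqrt k$ from level $k$ to level $k+1$. These increments sum to (\ref{eq:shadow}).

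To prove (\ref{eq:W2}), choose $k$ with $32^k\le\ep^{-9/4}<32^{k+1}$. Then
\begin{equation}\label{eq:scales}
\ep\,4^k\sqrt k\to0,\qquad n/N_k\to0 .
\end{equation}
By (\ref{eq:planes}), the orbitals outside the strands of level $k$ contribute $O(2^{-k})$ to $\Phi_\ep(n)$. The orbitals within $|n|$ steps of an end of such a strand form a set of period $4^k$ and density $O(|n|/N_k)$, and may be dropped as well.

For the others, $\bv x_{i+n}-\bv x_i$ depends only on the class of $i$ modulo $4^k\Z^3$. The sum over one class is $64^{-k}$ times a Riemann sum of mesh $\ep4^k$ for
\[
\Psi(\bv z)=\int\varphi(\bv y)\psi(\bv y+\bv z)\,d^3y ,
\]
and the error tends to zero uniformly in $\bv z$. There are $2^kN_k(1-o(1))$ classes. Hence, by (\ref{eq:N}) and (\ref{eq:shadow}),
\[
\Phi_\ep(n)=\lambda\operatorname*{average}_{b,\,m}\;
\Psi\Bigl(\ep\bv X_b\bigl(\tfrac{m+n}\lambda\bigr)-\ep\bv X_b\bigl(\tfrac m\lambda\bigr)\Bigr)+o(1).
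\]
Fix a large $B$ and take $l$ with $B\le\ep^22^l<2B$. Except for a fraction $O(1/B)$ of the values of $m$, both arguments of $\bv X_b$ lie in one dyadic block of length $2^l$. By (\ref{eq:fclt}), the argument of $\Psi$ is then asymptotically Gaussian with variance $|s|/\lambda$ in each coordinate, uniformly in $m$. Letting $\ep\to0$ and then $B\to\infty$, we obtain (\ref{eq:W2}).

The average over seeds only counts the strands present in one fixed structure. Nothing has been chosen at random.

\section{NONUNIFORM TEMPERATURE}

Put a fermion mode $a_i$ on each orbital, and let
\begin{equation}\label{eq:H}
{\cal H}=\sum_i{\cal H}_i,\qquad
{\cal H}_i=\frac12\sum_nh_n\bigl(a_{i+n}^\dagger a_i+a_i^\dagger a_{i+n}\bigr).
\end{equation}
We assume that $h_n=h_{-n}$ is real and absolutely summable, and that $\omega(p)=\sum_nh_ne^{-inp}$ is Lipschitz. For a continuous periodic function $g(p)$ with Fourier coefficients $g_n$, write $\hat g$ for the convolution along the wires, $\hat g_{i,i-n}=g_n$. The one-particle Hamiltonian is $\hat\omega$.

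Let $\beta(\bv y)>0$ and $\mu(\bv y)$ be bounded and uniformly continuous. As in Ref.~\cite{enw}, but without expanding in the inhomogeneity, we take the initial state
\begin{equation}\label{eq:rho}
\rho_\ep=\frac1Z\exp\Bigl[-\sum_i\beta(\ep\bv x_i)\bigl({\cal H}_i-\mu(\ep\bv x_i)a_i^\dagger a_i\bigr)\Bigr].
\end{equation}
In operator formulas a function $\psi$ stands for multiplication by $\psi(\ep\bv x_i)$. In infinite volume, (\ref{eq:rho}) is the quasi-free state with
\[
\langle a_j^\dagger a_i\rangle=\gamma_{ij},\qquad\gamma=F(K),\qquad
K=\tfrac12(\beta\hat\omega+\hat\omega\beta)-\beta\mu,\qquad F(x)=\frac1{e^x+1},
\]
because the finite-volume restrictions of the bounded operator $K$ converge strongly to it.

We need one fact about this state. Put
\begin{equation}\label{eq:f0}
f_0(\bv y,p)=F\bigl(\beta(\bv y)[\omega(p)-\mu(\bv y)]\bigr).
\end{equation}
For each $\delta>0$ there are finitely many functions $g_m(p)$ and $\psi_m(\bv y)$ such that
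\begin{equation}\label{eq:approx}
\sup_{\bv y,p}\Bigl|f_0-\sum_mg_m\psi_m\Bigr|\le\delta,\qquad
\limsup_{\ep\to0}\Bigl\|\gamma-\sum_m\hat g_m\psi_m\Bigr\|\le\delta .
\end{equation}
In fact, $\|[\psi,\hat g]\|\to0$ as $\ep\to0$. This holds for a shift by uniform continuity, and hence for every continuous $g$. Approximate $F$ within $\delta$ by a polynomial, on a fixed interval containing the spectrum of $K$ and the range of $\beta(\omega-\mu)$. Expanding the polynomial in $K$ and commuting the factors gives (\ref{eq:approx}).

The macroscopic observables are, for real continuous $g$,
\begin{equation}\label{eq:Q}
Q_\ep=\ep^3\sum_{ij}A_{ij}a_i^\dagger a_j,\qquad A=\tfrac12(\varphi\hat g+\hat g\varphi).
\end{equation}
For $g=1$ this is the smeared particle density. For $g=\omega$ it is the smeared energy density $\ep^3\sum_i\varphi(\ep\bv x_i){\cal H}_i$.

\section{A MODEL OBEYING THE HEAT EQUATION}

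The Hamiltonian (\ref{eq:H}) does not depend on $\ep$, and it conserves the particle number. Both (\ref{eq:H}) and (\ref{eq:rho}) are real in the occupation number basis, and so are invariant under time reversal. Two choices are of special interest:
\begin{align*}
\text{Model I:}\quad&\omega(p)=|p|-\pi/2\quad(|p|\le\pi),&&h_n=-2/(\pi n^2)\text{ for odd }n,\\
\text{Model II:}\quad&\omega(p)=-2\cos p,&&h_{\pm1}=-1,
\end{align*}
all other $h_n$ being zero. In Model I, by (\ref{eq:W1}), the hopping between orbitals at distance $r\ge2$ is at most $Cr^{-4}\log^2r$, which is summable over $\Z^3$. Model II has nearest-neighbour hopping only.

Let $Q_\ep(\tau)=e^{i\tau{\cal H}}Q_\ep e^{-i\tau{\cal H}}$. We shall show that for every real $t$, in mean square in the state (\ref{eq:rho}),
\begin{equation}\label{eq:main}
\lim_{\ep\to0}Q_\ep(t/\ep^2)=\lambda\int d^3y\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,\varphi(\bv y)\,g(p)\,f(\bv y,p,t),
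\end{equation}
where
\begin{equation}\label{eq:f}
f(\cdot,p,t)=e^{|t|D(p)\Delta}f_0(\cdot,p),\qquad D(p)=\frac{|\omega'(p)|}{2\lambda}.
\end{equation}
In Model I, $|\omega'|=1$ almost everywhere. The limiting energy density $e=\lambda\int\omega f\,dp/2\pi$ and particle density $\varrho=\lambda\int f\,dp/2\pi$ then satisfy, for $t\ne0$,
\begin{equation}\label{eq:heat}
\frac{\partial e}{\partial|t|}=\frac1{2\lambda}\Delta e,\qquad
\frac{\partial\varrho}{\partial|t|}=\frac1{2\lambda}\Delta\varrho ,
\end{equation}
with the local equilibrium values as initial data.

\subsection{Evaluation of $Q_\ep(t/\ep^2)$}

Put $\tau=t/\ep^2$. The evolved state is quasi-free, with $\gamma(\tau)=e^{-i\tau\hat\omega}\gamma e^{i\tau\hat\omega}$, and
\[
\langle Q_\ep(\tau)\rangle=\ep^3\operatorname{Re}\Tr[\varphi\hat g\gamma(\tau)] .
\]
Since $\ep^3\Tr|\varphi|\le C$, the replacement (\ref{eq:approx}) costs at most $C\delta$ in the limit, whatever the value of $\tau$. The factor $\hat g_m$ commutes with the evolution and can be absorbed into $\hat g$. It is therefore enough to evaluate
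\begin{equation}\label{eq:I}
I_\ep=\ep^3\Tr\bigl[\varphi\,\hat g\,e^{-i\tau\hat\omega}\psi\,e^{i\tau\hat\omega}\bigr]
=\sum_nq_n\Phi_\ep(-n),\qquad
q_n=(ge^{-i\tau\omega})_n\,\overline{(e^{-i\tau\omega})_n}.
\end{equation}
The dynamics is contained in $q_n$, and the geometry in $\Phi_\ep$.

\subsubsection{Long-time behaviour of the mean}

The measure $\sum_nq_n\delta_{\ep^2n}$ has total variation at most $\sup|g|$, by the Schwarz inequality. By Parseval's identity and dominated convergence,
\[
\sum_nq_ne^{-i\xi\ep^2n}
=\int\frac{dp}{2\pi}\,g(p+\ep^2\xi)\,e^{-i\tau[\omega(p+\ep^2\xi)-\omega(p)]}
\longrightarrow\int\frac{dp}{2\pi}\,g(p)\,e^{-i\xi t\omega'(p)} .
\]
For $g=1$ these are probability measures, and L\'evy's continuity theorem shows that they are tight. The Schwarz inequality carries tightness over to any $g$. The measures thus converge weakly to the image of $g(p)dp/2\pi$ under $p\mapsto t\omega'(p)$. This is the usual propagation with the group velocity.

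Now $\Phi_\ep(n)$ is uniformly bounded. Since (\ref{eq:W2}) holds along every sequence, it holds uniformly for $\ep^2n$ in bounded sets. Hence
\[
I_\ep\longrightarrow\lambda\int\frac{dp}{2\pi}\,g(p)\int\varphi\;e^{|t\omega'(p)|\Delta/2\lambda}\psi\;d^3y .
\]
Sum over the terms in (\ref{eq:approx}) and let $\delta\to0$, using that the heat semigroup contracts the supremum norm. We find that $\langle Q_\ep(\tau)\rangle$ tends to the right side of (\ref{eq:main}).

\subsubsection{Fluctuations}

By Wick's theorem and $0\le\gamma(\tau)\le1$,
\[
\langle Q_\ep(\tau)^2\rangle-\langle Q_\ep(\tau)\rangle^2
=\ep^6\Tr\bigl[A\gamma(\tau)A\bigl(1-\gamma(\tau)\bigr)\bigr]\le\ep^6\Tr A^2\le C\ep^3 .
\]
This completes the proof of (\ref{eq:main}), and with it that of the heat equation (\ref{eq:heat}).

We add three remarks.

(1) The limit is even in $t$, and it is irreversible on either side. With $\eta(f)=-f\log f-(1-f)\log(1-f)$, Eq.~(\ref{eq:f}) gives
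\[
\frac{\partial\eta(f)}{\partial|t|}-D(p)\Delta\eta(f)=\frac{D(p)|\nabla f|^2}{f(1-f)}\ge0 .
\]
Entropy is produced locally, both towards the future and towards the past.

(2) Let $\mu=0$, and let $[-W,W]$ be the band of Model I or II. Define
\begin{equation}\label{eq:kappa}
\Theta(T)=\int_{-W}^W\frac{dE}{2\pi}\,EF(E/T),\qquad
\kappa(T)=\Theta'(T)=\int_{-W}^W\frac{dE}{2\pi}\,\frac{(E/2T)^2}{\cosh^2(E/2T)}>0 .
\end{equation}
Suppose that $1/\beta$ is bounded. Since $EF(E/T)$ increases with $T$ and $f$ is an average of Fermi functions, the equation
\[
\Theta\bigl(T(\bv y,t)\bigr)=\int\frac{dp}{4\pi}\,\omega|\omega'|\,f(\bv y,p,t)
\]
defines a unique temperature, equal to $1/\beta$ at $t=0$. It is the temperature at which a wire in equilibrium would carry the same energy flux in each direction. For $t>0$, Eq.~(\ref{eq:f}) becomes Fourier's law in both models:
\begin{equation}\label{eq:fourier}
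\partial_te=\nabla\cdot\bigl(\kappa(T)\nabla T\bigr).
\end{equation}
In Model I we also have $e=2\lambda\Theta(T)$, the equilibrium relation, so (\ref{eq:fourier}) is closed.

(3) If continuous fields are admitted, the closed equation is compatible with strictly local interactions. Put on each wire a local Luttinger liquid with unit velocity. Take $\beta$ smooth and constant outside a bounded set, and interpolate it smoothly along each wire, so that $\beta',\beta''=O(\ep)$ there. The mean energy density at the point $s$ of a wire is known \cite{llmm} to be $\frac12[G(s-\tau)+G(s+\tau)]$, where
\[
G=\frac\pi{6\beta^2}+\frac1{12\pi}\Bigl[\frac{\beta''}\beta-\frac12\Bigl(\frac{\beta'}\beta\Bigr)^2\Bigr].
\]
The second term vanishes with $\ep$. Hence (\ref{eq:W2}) gives the first equation of (\ref{eq:heat}) for the mean energy, with initial value $\pi/6\beta^2$.

\subsection{Evaluation of the steady current}

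Take Model II with $\mu=0$, and keep only the slab $0<y_1<L$, with $L$ an integer. Every wire contains, in both directions, connectors of arbitrarily high level. Their first legs cover half of a large square in a plane $y_3={\rm const}$. The wires therefore fall into finite pieces. Continue both ends of each piece by uniform semi-infinite chains. These start in equilibrium, at temperature $T_1$ on the face $y_1=0$ and $T_2$ on the face $y_1=L$.

Each piece is now the finite middle part of a uniform infinite chain. Such a chain, with its two sides at $T$ and $T'$, tends to a steady state with energy current $\Theta(T)-\Theta(T')$ \cite{ap}. The current through the slab per unit area is thus
\[
{\cal J}_L=\nu(L)\,[\Theta(T_1)-\Theta(T_2)],
\]
where $\nu(L)$ is the number of \emph{crossings}, that is, pieces joining the two faces, per unit area. The estimates below hold whether $\nu$ is defined as an upper or a lower density.

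\subsubsection{Reduction to the walk}

Choose $k$ with $32^k\le L^{9/4}<32^{k+1}$. By (\ref{eq:W1}), a crossing has at least $cL^2/\log L$ steps. Suppose that it is not contained in one strand of level $k$. Then either it meets an end of such a strand within its first $N_k$ steps, or it begins with $cL^2/\log L$ orbitals outside these strands. Per unit area, the slab contains $O(L\,32^{-k})$ such ends, and $O(L\,2^{-k})$ such orbitals by (\ref{eq:planes}). These crossings contribute to $\nu(L)$ at most
\[
O(L^{-5/4})+O(2^{-k}L^{-1}\log L)=o(1/L).
\]

For a real path $Y$, let $M(Y;z,L)$ be the number of its crossings of $[z,z+L]$ in either direction, and put
\[
V(Y,L)=\int M(Y;z,L)\,dz .
\]
(This is the truncated variation of $Y$ \cite{loc}.) We use two properties, both immediate from the definition. If two paths differ by at most $\delta$, up to a change of parameter, then
\[
V(Y',L+2\delta)\le V(Y,L)\le V(Y',L-2\delta).
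\]
If a path is cut at one point, the total of $V$ decreases by at most $L$, since at most one crossing is lost for each interval containing that point.

The crossings inside the strands of level $k$ number $16^{-k}\sum_Y\sum_{z\in4^k\Z}M(Y;z,L)$ per unit area. Here $Y$ runs over the first coordinates of representatives of the $2^k$ classes. The inner sum lies between $4^{-k}V(Y,L+4^k)$ and $4^{-k}V(Y,L-4^k)$. Since $4^k\sqrt k=o(L)$, Eqs.~(\ref{eq:holder}), (\ref{eq:N}) and (\ref{eq:shadow}) place $\nu(L)$, up to $o(1/L)$, between two numbers of the form
\begin{equation}\label{eq:nu}
32^{-k}\operatorname*{average}_bV\bigl(X_{b,1}|_{[0,32^k]},\,L+o(L)\bigr).
\end{equation}

\subsubsection{Behaviour for large $L$}

Fix a large $B$, and cut $[0,32^k]$ into blocks of length $2^l=B'L^2$ with $B\le B'<2B$. This changes (\ref{eq:nu}) by $O(1/BL)$. Along a subsequence $B'$ converges. By (\ref{eq:fclt}), each block, in units $L$ of space and $L^2$ of time, then tends to a Brownian path $Y$ of duration $B'$.

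The averages converge as well. Indeed, a path on this time interval with H\"older norm $H$ of exponent $1/3$ has $V(\cdot,\ell)\le C_BH^4$ for $\ell\ge1/2$, and the moments of $H$ are bounded. By the first property of $V$, all limit points of $L\nu(L)$ lie, up to $O(1/B)$, between the two values ${\mathbb E}V(Y,1\pm\delta)/B'$, for any small $\delta>0$.

For Brownian motion, $\sum_mM(Y;z+m\ell,\ell)$ counts the successive passages between neighbouring points of the grid $z+\ell\Z$. Their durations are independent, with mean $\ell^2$ and finite variance. The expected count is $B'/\ell^2+O(1)$ for $\ell$ near $1$. Integration over $0\le z<\ell$ gives ${\mathbb E}V(Y,\ell)=B'/\ell+O(1)$. Letting $B\to\infty$ and $\delta\to0$, we get $L\nu(L)\to1$. Thus, for all $T_1,T_2>0$,
\begin{equation}\label{eq:steady}
\lim_{L\to\infty}L{\cal J}_L=\int_{T_2}^{T_1}\kappa(T)\,dT .
\end{equation}
The nearest-neighbour model obeys Fourier's law in the steady state, with the same conductivity as in (\ref{eq:fourier}).

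\subsection{A translation-invariant model}

The wires can also be produced by an interaction. The geometry below is that of directed networks \cite{cd} and of Lefevere's variant of the Kac ring \cite{lef}. The use of conserved spins in place of disorder is due to Paredes, Verstraete and Cirac \cite{pvc}. We do not prescribe the distribution of the spins, however. It is determined by the local equilibrium state and has to be controlled.

Each site $\bv v\in\Z^3$ carries four orbitals $\alpha\in\Z_4$ and a spin with four states $\sigma_{\bv v}\in\Z_4$. Let $\bv d_\alpha$ be the four vectors $\bv e_3\pm\bv e_1$, $\bv e_3\pm\bv e_2$, and let $P_{\bv v}^s$ project on $\sigma_{\bv v}=s$. Put
\begin{equation}\label{eq:Hti}
{\cal H}'=-\sum_{\bv v,\alpha,s}P^s_{\bv v+\bv d_\alpha}\bigl(a^\dagger_{\bv v+\bv d_\alpha,\,\alpha+s}\,a_{\bv v,\alpha}+{\rm h.c.}\bigr).
\end{equation}
This Hamiltonian is real, translation invariant and of finite range. For each configuration $\sigma$ it is Model II on wires which climb along the third axis.

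Let $\beta$ and $\mu$ be bounded Lipschitz functions of $\bv y_\perp=(y_1,y_2)$. Form (\ref{eq:rho}) for spins and fermions together in a finite box, and take any infinite-volume limit point. It is a mixture of the quasi-free states $F(K_\sigma)$. In the box, $\sigma$ has the weight $\exp\Tr U(K_\sigma)$, where $U(x)=\log(1+e^{-x})$.

\subsubsection{Distribution of the spins}

We claim that, in the limit state,
\begin{equation}\label{eq:spin}
{\rm Prob}\,(\sigma_{\bv v}=s\mid\text{all other spins})=\tfrac14+O(\ep^2).
\end{equation}
Since $U$ is analytic, on a large fixed interval it has a Chebyshev expansion $\sum_mU_m$, with $U_m$ of degree $m$ and $|U_m|\le Ce^{-cm}$. Let $\sigma$ and $\sigma'$ differ only at $\bv v$, and put
\[
\delta_m=\Tr[U_m(K_\sigma)-U_m(K_{\sigma'})].
\]
Only sites within distance $Cm$ of $\bv v$ enter, so $|\delta_m|\le Cm^3e^{-cm}$. In particular, the terms which feel the boundary vanish as the box grows.

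In this neighbourhood, multiply the deviations of $\beta$ and $\beta\mu$ from their values at $\bv v$ by a parameter $\zeta$. Then $\delta_m(\zeta)$ is a polynomial of degree at most $m$. It obeys the same bound for $|\zeta|\le1/(\ep m)$, because the deviations remain bounded there.

At $\zeta=0$ all wires are identical uniform chains, so $\delta_m(0)=0$. For the same reason, the diagonal entries of $U_m'(K)$ and $\hat\omega U_m'(K)$ at $\zeta=0$ depend neither on the orbital nor on the spins. Hence $\delta_m'(0)=0$ too. For $\ep m\le1$, Markov's inequality for the second derivative of a polynomial now gives
\[
|\delta_m(1)|\le C\ep^2m^9e^{-cm}.
\]
For $\ep m>1$ this follows from the previous bound. Summing over $m$ proves (\ref{eq:spin}).

\subsubsection{Long-time behaviour}

Follow two wires, layer by layer, upwards or downwards. Until they meet at a site, each step uncovers a new spin, and the next direction is a bijective function of that spin. By (\ref{eq:spin}), each step has relative entropy $O(\ep^4)$ with respect to a uniform choice. By Pinsker's inequality, over $O(\ep^{-2})$ steps and up to their first meeting, the transverse paths differ from two independent planar simple random walks by $O(\ep)$ in total variation.

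Two such walks, started a macroscopic distance apart, meet in this time with probability tending to zero, since planar Brownian motion does not hit points. Computing the first two moments of $\Phi_\ep(n)$, we find for $\psi=\psi(\bv y_\perp)$ and $\ep^2n\to s$ that
\[
\Phi_\ep(n)\longrightarrow4\int\varphi\;e^{|s|\Delta_\perp/4}\psi\;d^3y
\]
in mean square over $\sigma$.

The approximation (\ref{eq:approx}) and the bound on fluctuations are uniform in $\sigma$, and the numbers $q_n$ do not depend on it. The proof in Sec.~IV\,A therefore applies. Thus (\ref{eq:main}) holds for the interacting Hamiltonian (\ref{eq:Hti}), with the prefactor $\lambda$ replaced by $4$ and with
\begin{equation}
f(\cdot,p,t)=\exp\bigl[\tfrac12|t\sin p|\,\Delta_\perp\bigr]f_0(\cdot,p).
\end{equation}
Fourier's law (\ref{eq:fourier}) follows, with the transverse conductivity $2\kappa(T)$.

\section{DISCUSSION}

We have shown that the local equilibrium density matrix and a fixed reversible Hamiltonian are enough to produce the heat equation. The diffusion is undamped, it transports conserved quantities, and it is the whole macroscopic evolution. It is symmetric about the instant of preparation, as anticipated in Ref.~\cite{enw}.

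The origin of the irreversibility can be read from (\ref{eq:I}). No information is lost along a wire. After a time $t/\ep^2$, however, the particles in a small region have come from places scattered with a Gaussian law, and a macroscopic observable sees only their average. The dimension enters through (\ref{eq:scales}). In three dimensions the period $4^k$ of the strands can be much smaller than their diffusive size $32^{k/2}$ while their density stays bounded. Every macroscopic region then contains all the seeds in equal proportion, and this takes the place of an ensemble of random media.

The limits of the result should be kept in mind. The models have infinitely many conserved quantities, and particles of different energies do not exchange energy. For $t\ne0$ the function $f$ is an average of Fermi distributions and in general not itself one, so local equilibrium is not restored. The statements concern densities; a single wave packet stays on its own wire. We claim no stability under perturbations. On the lattice, the closed equation (\ref{eq:heat}) uses the algebraically decaying hopping of Model I, and the translation-invariant model is ballistic along its axis. A lattice Hamiltonian which is translation invariant, has finite range, and obeys a closed heat equation in all directions is not obtained here.

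\end{document}
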